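\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\Mod{\operatorname{Mod}}
\newcommand\Dehn{\operatorname{Dehn}}
\begin{document}

\title{Quandles of Hyperbolic Links in the Dehn Quandle of a Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every link in every closed oriented $3$-manifold is a sublink of a hyperbolic link whose fundamental quandle embeds in the Dehn quandle of a closed surface. One surface serves for all links and all manifolds, and the link group embeds in its mapping class group with the meridians going to Dehn twists. We also show that the unknot, the Hopf link and the trefoil are the only non-split alternating links whose quandles embed in a Dehn quandle.
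\end{abstract}

\maketitle

\section{Definitions and known facts}

\begin{definition}
Let $L$ be an oriented link in a closed connected oriented $3$-manifold $M$, and let $G=\pi_1(M\setminus L)$. Each boundary component $y$ of the universal cover of the exterior of $L$ has a meridian $m_y\in G$. The {\it fundamental quandle} $Q(L)$ is the set of these components, with the operation $x*y=m_y(x)$.
\end{definition}

For $M=S^3$ this is the quandle of Joyce \cite{Joy}, presented by the arcs and crossings of a diagram. Its associated group is $G$.

\begin{definition}[\cite{Za,Ye}]
The {\it Dehn quandle} $\Dehn(F_g)$ of the closed oriented surface of genus $g$ is the set of isotopy classes of essential simple closed curves, with $x*y=T_y(x)$. Here $T_y\in\Mod(F_g)$ is the positive Dehn twist about $y$.
\end{definition}

Niebrzydowski and Przytycki \cite{N-P} identified $\Dehn(F_1)$ with the quandle of the trefoil, and suggested that this might be part of a wider relation between the two kinds of quandles. Later work made the trefoil look exceptional. For instance, Zablow showed that a $(2,p)$ torus knot with $3\nmid p$ has only constant colorings by Dehn quandles; see the account in the introduction of \cite{DRS}, and compare \cite{Kol}.

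If no condition is put on the meridians, much more is known. Every hyperbolic $3$-manifold group embeds in some mapping class group \cite{Br2}, and Kent and Leininger \cite{K-L} found a type-preserving representation of the figure-eight knot group. These constructions do not send meridians to Dehn twists. Point pushing does so for closed braids in a fibered manifold, but it needs punctures, and it does not apply to $S^3$. We know of no earlier hyperbolic link in $S^3$ whose quandle embeds in a Dehn quandle. Theorem \ref{main} produces such links in every closed oriented $3$-manifold, and Theorem \ref{alt} shows that in $S^3$ they are never alternating.

We write $i(\cdot,\cdot)$ for the geometric intersection number. If $Y\subset F_g$ is an essential one-holed torus and the multicurves $z,z'$ cut $Y$, then $d_Y(z,z')$ is the diameter of the union of their projections to the curve graph of $Y$. Two such tori {\it overlap} if the boundary of each cuts the other. We will use the following facts; a convenient account of the projections is in \cite{CLM}.
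\begin{enumerate}
\item[(F1)] $i(a,b)\,i(b,z)\le i(a,z)+i(T_b^{\pm1}(a),z)$ for all curves $a,b,z$ \cite[Proposition 3.4]{F-M}.
\item[(F2)] The number $d_Y(z,z')$ is bounded in terms of $i(z,z')$, and is at most $2$ if $i(z,z')=0$. Mapping classes supported off $Y$ do not change projections to $Y$. A pseudo-Anosov map of $Y$ has positive stable translation length on the curve graph of $Y$ \cite{M-M}.
\item[(F3)] If $Y,Y'$ overlap and $d_{Y'}(z,\partial Y)\ge10$, then $z$ cuts $Y$ and $d_Y(z,\partial Y')\le4$ \cite{Be}, \cite[Lemma 2.5]{Man}.
\end{enumerate}

\section{Wall systems and Dehn quandles}\label{walls}

In this section we give a combinatorial condition under which $Q(L)$ embeds in a Dehn quandle. It adapts the criterion of Crisp and Wiest \cite{C-W} and of Haglund and Wise \cite{H-W} for embedding a group in a right-angled Artin group. The new feature is that the label of a surface changes when it is carried around the link.

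\begin{definition}
A {\it wall system} in $M$ consists of finitely many closed connected cooriented surfaces in general position, called {\it walls}, and a possibly empty oriented link $L$ in general position with them. The walls are divided into {\it classes}, and walls of one class are disjoint. The walls cut $M$ into {\it cells}, and we require the following.
\begin{enumerate}
\item[(W1)] Each cell is a ball whose decomposition into faces is dual to a simplicial triangulation of $S^2$. Different faces of a cell lie on different walls.
\item[(W2)] Each cell either misses $L$, or meets it in one unknotted arc joining two disjoint faces.
\end{enumerate}
\end{definition}

Dual to the cells is a decomposition of $M$ into cubes, with $L$ in its $1$-skeleton. A {\it lifted} wall or cell is a component of the preimage of a wall or cell in the universal cover of $M\setminus L$. The {\it nerve} $N(P)$ of a lifted cell $P$ has the faces of $P$ as vertices, and the sets of faces with a common point as simplices.

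\begin{definition}
A {\it labelling} consists of a finite set $C$ of {\it colors}, a homomorphism $\varphi\colon G\to\Z^C$ sending each meridian to a standard basis vector, and a non-empty finite set $\ell(W)\subset C\times\Z$ for every lifted wall $W$. If $(x,j)\in\ell(W)$, we call $j$ an {\it $x$-height} of $W$. Two labels, or the walls or faces that carry them, are {\it compatible} if for every color $x$ each $x$-height of one differs by at most $1$ from each $x$-height of the other. We require the following.
\begin{enumerate}
\item[(L1)] $\ell(hW)=\ell(W)+3\varphi(h)$ for $h\in G$; that is, $3\varphi_x(h)$ is added to each $x$-height.
\item[(L2)] A lifted wall is compatible with itself and with every lifted wall that it meets.
\item[(L3)] The image of $\ell(W)$ in $C\times\Z/3$ depends only on the class of $W$.
\end{enumerate}
The labelled system is {\it good} if, in every lifted cell, pairwise compatible faces always have a common point.
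\end{definition}

Let $X$ be the universal cover of $M\setminus L$ with the lifts of $L$ put back. It is a cube complex with an action of $G$, and its vertex links are the nerves $N(P)$. Meridians have infinite order because of $\varphi$. Thus $N(P)$ is either a sphere, or the infinite cyclic cover of a sphere branched at two vertices. The stabilizer of the vertex is, respectively, trivial or generated by a meridian.

\begin{lemma}\label{cat}
For a good system, $X$ is {\rm CAT(0)} and $M\setminus L$ is aspherical. For $k\ne0$, the fixed set of $m_y^k$ is the lift of $L$ corresponding to $y$. In particular, $m_y$ determines $y$.
\end{lemma}

\begin{proof}
A lift of $L$ has a neighborhood homeomorphic to the product of a line with the cone on $\R$, so putting it back does not change the homotopy type. By (L2) and goodness the nerves are flag complexes, and Gromov's criterion \cite[II.5]{B-H} applies. The fixed set of $m_y^k$ is convex, hence connected. It contains the lift $y$ and coincides with it near $y$.
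\end{proof}

\begin{theorem}\label{criterion}
Let $L$ be the link of a good system. For all $g$ larger than a bound depending only on the numbers of classes and colors, there is a monomorphism $\rho\colon G\to\Mod(F_g)$ that sends every meridian to a positive twist about a non-separating curve. It induces an embedding of $Q(L)$ in $\Dehn(F_g)$.
\end{theorem}

\begin{proof}
We regard the class as a part of the label. By (L2) and (L3), any two labels of one class differ by an element of $3\Z^C$. If they are distinct, they are therefore incompatible.

First we build the surface. For each color $x$ take an annulus $\R/\Z\times[0,1]$ with core $a_x$. For each class $\kappa$ and each pair $(x,r)\in C\times\Z/3$ occurring in its labels, introduce two {\it threads}. Give all the threads different offsets $\varepsilon\in(0,\frac1{10})$. To a thread and an integer $j\equiv r$ assign the straight arc in the annulus of $x$
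\[
\text{from }\ \Big(\frac j3+\varepsilon,\,0\Big)\ \text{ to }\ \Big(\frac{2j}3+\varepsilon,\,1\Big),
\]
the coordinates being taken in $\R\times[0,1]$. Its ends depend only on the thread. We orient the annulus so that the change from $j$ to $j+3$ is effected by $T_{a_x}$. Arcs of different threads, with parameters $j,\varepsilon$ and $j',\varepsilon'$, cross exactly when some integer lies between $\frac13(j-j')+\varepsilon-\varepsilon'$ and $\frac23(j-j')+\varepsilon-\varepsilon'$. This happens exactly when $|j-j'|\ge2$.

Order the threads of each class $\kappa$ cyclically, and attach a band from the end of each thread to the start of the next. A label $\ell$ of class $\kappa$ selects an arc for each of these threads, and the arcs close up through the bands to a simple closed curve $c_\ell$. Attach one more band, joining the two sides of one of the bands of $\kappa$. This gives a curve $d_\kappa$ that meets each such $c_\ell$ once. All bands respect the orientation. Let $\Sigma$ be the resulting surface, and let $Y_\ell$ be a regular neighborhood of $c_\ell\cup d_\kappa$; it is a one-holed torus.

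Glue a connected surface of positive genus to the whole of $\partial\Sigma$. Since the complexity of $\Sigma$ is bounded in terms of the numbers of classes and colors, we get every $F_g$ above a bound of the required kind. The curves $a_x$ are non-separating, and $H_1(\Sigma)$ injects in $H_1(F_g)$. Put $a=\bigcup a_x$, and $T^n=\prod T_{a_x}^{n_x}$ for $n\in\Z^C$. Then $Y_{\ell+3n}=T^nY_\ell$.

If $\ell$ has an $x$-height, then $c_\ell$ has non-zero algebraic intersection with $a_x$. It follows that $a$ cuts every $Y_\ell$, and that the subgroups $H_1(Y_\ell)$ are all different. Distinct compatible labels have different classes, and their tori are disjoint.

If $\ell,\ell'$ are incompatible, then $c_\ell$ and $c_{\ell'}$ contain crossing arcs of different threads. (The threads were doubled to make this true within one class.) In the universal cover of $\Sigma$, the corresponding lifts cross once in a lifted annulus, and leave it for good through four different bands. Their ends are linked, so $i(c_\ell,c_{\ell'})>0$. Distinct one-holed tori cannot be nested, so $Y_\ell$ and $Y_{\ell'}$ overlap.

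As $T^n$ fixes $a$, the number $i(a,\partial Y_\ell)$ depends only on the class. By (F2) there is a $D$ such that $d_{Y_\ell}(a,\partial Y_{\ell'})\le D$ for all incompatible $\ell,\ell'$. For one label $\ell$ of each class, choose a pseudo-Anosov map $u_\ell$ of $Y_\ell$ whose non-zero powers move every vertex of the curve graph by at least $2D+14$. Extend it by the identity, and put $u_{\ell+3n}=T^nu_\ell T^{-n}$. Let $A$ be the right-angled Artin group with a generator $u_\ell$ for each label, in which the generators of compatible labels commute. It maps to $\Mod(F_g)$. The next lemma follows the method of \cite{CLM}; see also \cite{Kob}. The uniform bound $D$ allows infinitely many generators.

\begin{lemma}\label{pingpong}
No non-trivial element of $A$ fixes $a$.
\end{lemma}

\begin{proof}
Write the element as $w=u_\ell^kw_1$ with the least number of syllables, and put $Y=Y_\ell$. We show by induction on this number that $d_Y(wa,a)\ge D+10$.

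Let $w_1=w_2w_3$, where $w_2$ is the longest initial part made of generators commuting with $u_\ell$. By minimality $u_\ell$ does not occur in $w_2$, so $w_2$ is supported off $Y$. If $w_3$ is empty, then $d_Y(w_1a,a)\le2$. Otherwise $w_3$ begins with a generator whose torus $Y'$ overlaps $Y$. The inductive hypothesis gives $d_{Y'}(w_3a,\partial Y)\ge10$, and (F3) gives $d_Y(w_3a,\partial Y')\le4$. In both cases $d_Y(w_1a,a)\le D+4$, and the choice of $u_\ell$ finishes the proof.
\end{proof}

Give each oriented edge of $X$ the letter $u_\ell^{\pm1}$, according to the label and coorientation of the lifted wall that it crosses. Fix a vertex $o$, and let $w(p)\in A$ be the word read along a path from $o$ to a vertex $p$. This does not depend on the path, by (L2) and the simple connectivity of $X$.

\begin{lemma}\label{fold}
If $w(p)=1$, then $p=o$.
\end{lemma}

\begin{proof}
Take a shortest path from $o$ to $p$. If it is not constant, its word contains a subword $u_\ell^{\pm1}vu_\ell^{\mp1}$ in which the letters of $v$ differ from $u_\ell^{\pm1}$ and commute with it. By goodness, consecutive edges with distinct commuting generators span a square. We can therefore move the first edge of the subword past $v$. Now two consecutive edges have the same label. They are dual to compatible faces of one class in one lifted cell, hence to the same face. The path backtracks, which is a contradiction.
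\end{proof}

Define $\rho(h)=w(ho)\,T^{\varphi(h)}$. By (L1), for every vertex $p$ we have
\[
w(hp)\,T^{\varphi(h)}=\rho(h)\,w(p).
\]
Taking $p=h'o$ shows that $\rho$ is a homomorphism. Taking for $h$ a meridian and for $p$ a vertex that it fixes shows that $\rho(h)$ is conjugate to some $T_{a_x}$.

If $\rho(h)=1$, then $w(ho)$ fixes $a$. By the two lemmas $ho=o$, and then $\varphi(h)=0$. Since $\varphi$ is injective on the stabilizer of $o$, we get $h=1$.

Finally, define $f\colon Q(L)\to\Dehn(F_g)$ by $\rho(m_y)=T_{f(y)}$. Then $f(hy)=\rho(h)f(y)$, so $f$ is a quandle homomorphism. It is injective by Lemma \ref{cat}.
\end{proof}

\begin{remark}
The period $3$ in (L1) lets three mutually crossing walls surround a strand of $L$. The dual cubes then have the angle $3\pi/2$ along that strand. This positive curvature is what makes good systems possible in $S^3$; compare the cubical decompositions of Cooper and Thurston \cite{C-T}.
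\end{remark}

\section{Proof of the main theorem}

\begin{theorem}\label{main}
There is an integer $g_0$ with the following property. Every oriented link $L_0$ in a closed connected oriented $3$-manifold $M$ is a sublink of an oriented link $L$ such that
\begin{enumerate}
\item $M\setminus L$ is hyperbolic of finite volume;
\item for every $g\ge g_0$, the quandle $Q(L)$ embeds in $\Dehn(F_g)$;
\item for every $g\ge g_0$, the group $\pi_1(M\setminus L)$ embeds in $\Mod(F_g)$, with each meridian going to a positive twist about a non-separating curve.
\end{enumerate}
\end{theorem}

We start from a labelled system with empty link, which is not good. We make it good by surrounding its double curves with tori, each containing four new components of the link. Then we add further components to make the link hyperbolic. The numbers of classes and colors will be bounded independently of $M$ and $L_0$.

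\subsection{The initial system}

\begin{lemma}\label{initial}
There is a wall system in $M$ with empty link and six classes, in which $L_0$ is isotopic to a union of double curves of the classes $5$ and $6$.
\end{lemma}

\begin{proof}
Take a PL map $(f_5,f_6)\colon M\to\R^2$ that is the projection to $D^2$ on a neighborhood $L_0\times D^2$. Triangulate $M$ so that the map is linear on simplices, and subdivide barycentrically. The vertices then fall into four classes, with adjacent vertices in different classes. Subtract a small generic constant from the map. Its zero set still contains a copy of $L_0$.

Let $x_v$ be the barycentric coordinates and let $\varepsilon>0$ be small. The walls are the spheres $x_v=\varepsilon$, each in the class of $v$, and the components of $f_5=0$ and of $f_6=0$. For a simplex $\sigma$, consider the set on which $x_v\ge\varepsilon$ for $v\in\sigma$ and $x_v\le\varepsilon$ for $v\notin\sigma$. It is the product of a smaller copy of $\sigma$ with the dual cell of $\sigma$. The last two classes cut it in the pattern in which they cut $\sigma$. So each cell is the product of a simple convex polytope with a dual cell, and (W1) follows.
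\end{proof}

Number the walls. Give all lifts of the $k$-th wall the label $\{(\kappa,3k)\}$, where $\kappa$ is its class, and take $\varphi=0$. Two faces of a cell are then compatible exactly when their classes differ. We call these walls, and their cells, edges and triple points, {\it original}.

\subsection{Adding tubes}

Let $\alpha,\beta$ be two classes of a labelled system. Around each double curve $\gamma$ of these classes take a thin solid torus $D^2\times\gamma$ missing $L$. Choose coordinates $(s,t)$ on $D^2$ so that the $\alpha$-wall is $s=0$ and the $\beta$-wall is $t=0$; the other walls meet the solid torus in meridian discs. The boundary tori, called {\it tubes}, form a new class of walls. We add the four curves $(\pm r,\pm r)\times\gamma$ to $L$, for a small $r>0$.

Every edge on $\gamma$ is cut off from each of its four cells. The piece removed is a triangular prism containing one new arc, and we call it a {\it channel}. Two edges of one cell cannot lie on the same $\gamma$, since they would be common to the same two faces. So (W1) and (W2) still hold.

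Pull the old labels and the old $\varphi$ back to the new universal cover. Give a lifted tube the union of the old labels of the two lifted walls crossing along its core. Then introduce one new color $x$, as follows. Let $\theta$ be a map from the new link complement to $\R/\Z$ that vanishes away from the bands $[-r,r]\times\{\pm r\}\times\gamma$, and increases by $1$ as a band is crossed toward the $\beta$-wall. It vanishes on the tubes and on the $\beta$-walls. On the $\alpha$-walls it has a real lift $\eta$, equal to $0$ outside the solid tori and to $1$ on their cores. Let $\tilde\theta$ be a real lift of $\theta$ to the universal cover, and let $\varphi_x$ be the homomorphism induced by $\theta$. Orient the new components so that $\varphi_x$ is $1$ on their meridians. The $x$-heights are
\begin{equation}\label{heights}
3(\tilde\theta-\eta)+1\ \text{ on $\alpha$-walls},\qquad 3\tilde\theta\ \text{ on tubes},\qquad 3\tilde\theta-1\ \text{ on $\beta$-walls}.
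\end{equation}
These are constant on lifted walls, and the other walls get no $x$-height.

Up to a common multiple of $3$, the heights in \eqref{heights} are $1,0,-1$ on and outside the tubes. On $\gamma$ the two crossing walls have the heights $-2,-1$. Any other wall that meets a tube also meets both walls crossing along its core. Hence (L2) holds, and (L1) and (L3) are clear. We perform this operation even if there is no curve $\gamma$; it then only makes the two classes incompatible.

To follow its effect, call a flag complex $\Phi\supset N(P)$ a {\it model} of the lifted cell $P$ if two different faces are compatible exactly when they are adjacent in $\Phi$. We also require that every vertex of $\Phi$ has a class, and that adjacent vertices have different classes. A system is good if every nerve is a full subcomplex of a model.

\begin{lemma}\label{model}
Let $P$ have a model $\Phi$ before the tubes are added.
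\begin{enumerate}
\item The nerve and a model of what remains of $P$ are obtained from $N(P)$ and $\Phi$ by subdividing all edges with classes $\alpha,\beta$. The midpoints get the new class.
\item The nerve of a lifted channel is the suspension of a line, the {\em equator}, with the two end faces as poles. If the ends are incompatible, this nerve is its own model. Otherwise the join of the equator with an edge between the poles is a model.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here $\tilde\theta$ is constant. So $\alpha$-faces become incompatible with $\beta$-faces, and nothing else changes among the old faces. The tube face that replaces an edge $U\cap V$ is compatible with exactly those old faces that were compatible with both $U$ and $V$. Two tube faces are incompatible, because they carry the labels of two different faces of one class. These are the adjacencies of the subdivided complex, and edge subdivisions preserve the flag property.

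(2) Go around the strand from the tube to the $\alpha$-wall, then to the $\beta$-wall, and back to the tube. By \eqref{heights}, the $x$-height increases by $1$ at each step. The other heights of the side faces are compatible, so side faces are compatible exactly when they are consecutive. The ends have no $x$-height and meet all side faces.
\end{proof}

\subsection{A good system}

Rename the original classes $\{1\},\dots,\{6\}$. We proceed in stages $v=2,\dots,6$. At stage $v$ we go through the non-empty sets $S\subset\{1,\dots,v-1\}$ in order of decreasing size, add tubes for the classes $\{v\}$ and $S$, and call the new class $S\cup\{v\}$. Each family of tubes is much thinner than the preceding ones. The {\it size} of a wall or face is the size of its class. This order of steps produces a barycentric subdivision out of edge subdivisions; the existence of such sequences is shown in \cite{L-N}.

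\begin{lemma}\label{good}
The resulting system is good.
\end{lemma}

\begin{proof}
Let $z$ be a cone point over a flag complex, and subdivide all the edges $zU$, one class at a time, with midpoints $U'$. A midpoint is joined to the ends of its edge and to their common neighbors, so at the end the following holds.
\begin{enumerate}
\item[($*$)] The vertex $z$ is adjacent only to midpoints. Two midpoints $U',V'$ are adjacent exactly when $U,V$ are. The old vertices other than $z$ that are adjacent to $U'$ are $U$ and those neighbors of $U$ that were treated later than $U$.
\end{enumerate}

{\it Outer cells.} By this we mean what remains of the original cells. As the first model take the flag complex in which all faces of different classes are adjacent. Consider a simplex of it. By ($*$) and induction, after stage $v$ it has become the join of the barycentric subdivision of its part with classes $\le v$ and its part with classes $>v$. So in the end both the model and the nerve are barycentrically subdivided, and the nerve is full.

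{\it Channels with incompatible ends.} The nerve of such a channel equals its model, and this persists. The model is a $2$-dimensional flag complex. The two faces along an edge of the cell and the two faces at its ends therefore cannot all be compatible. Hence all channels cut from it later also have incompatible ends.

{\it Channels cut from outer cells.} Consider the step $(\{v\},S)$. The original nerves have dimension $2$, so an edge is cut off only if $|S|\le2$. If $S=\{s,s'\}$, then by ($*$) its ends have the classes $\{s\}$ and $\{s'\}$, which are already incompatible.

If $S=\{s\}$, the channel runs along an original edge, and we call it {\it long}. Let $\{u\}$ be the class of the third original wall at one end of that edge. By ($*$), the channel ends there on this wall if $u>v$, and on a tube of class $\{s,u,v\}$ if $u<v$. Two ends of size $3$ are incompatible by ($*$), and so are two ends of the same class. There remains the case in which one end, $U_2$, has a class $\{w\}$ with $w>v$, while the other, $U_1$, has size $3$ or has a class $\{u\}$ with $v<u<w$.

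Let $H_1,H_2$ be the cones on the equator with the poles $U_1,U_2$. They are full $2$-dimensional subcomplexes of the model, and remain so under edge subdivisions. The equator has the classes $\{s\},\{v\},\{s,v\}$ and is never subdivided again. Every channel cut off later thus has both ends in one $H_k$, and as above these ends are incompatible. It remains to show that in the end no edge of the model joins a vertex of $H_1\setminus H_2$ to a vertex of $H_2\setminus H_1$.

Just before stage $w$, every neighbor in $H_1\setminus H_2$ of an equatorial vertex $V$ has a larger size than $V$. This is clear if $U_1$ has size $3$, and otherwise it follows from ($*$) applied at stage $u$. At this moment the model is the cone on $H_1$ with the apex $U_2$. After stage $w$, the vertices of $H_2\setminus H_1$ are $U_2$ and the midpoints $V'$ with $V$ equatorial. Larger classes are treated first, so by ($*$) none of them has a neighbor in $H_1\setminus H_2$. The later stages do not affect this cell.
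\end{proof}

Each tube of size $3$ lies near one original triple point, and there are no walls of larger size. The original triple points and edges form a $6$-valent graph without loops. Divide its vertices into seven sets so that adjacent vertices lie in different sets, and split each class of size $3$ into seven classes accordingly. From now on the resulting classes are called {\it types}.

\begin{lemma}\label{quad}
If a face of a cell is a quadrilateral missing $L$, then the faces across two opposite sides of it have different types.
\end{lemma}

\begin{proof}
A small ball around an original triple point meets at most one wall of each class. By (W1), two faces of a cell that both meet this ball have different classes. This settles all channels that are not long, since each lies in such a ball.

In an outer cell, a quadrilateral corresponds to an original edge. The opposite pairs are the two original faces along the edge, and the two tubes of size $3$ at its ends. In both cases the types differ.

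In a long channel, the faces of each half $H_k$ meet the ball at the corresponding end. So two faces of one class lie on different sides of the equator, and their common neighbors are equatorial. By ($*$), an equatorial face meets the tube of size $3$ at each end. If it is a quadrilateral, these are its only neighbors off the equator, and their types differ.
\end{proof}

\subsection{Adding rods}

Call the cubes dual to the system of Lemma \ref{good} {\it big cubes}, and make them Euclidean unit cubes. Each has three coordinates in $[0,1]$, of three different types, directed by the coorientations. The big cubes along a double curve of types $\lambda,\mu$ form a {\it column} $[0,1]^2\times S^1$. We will add to $L$ circles parallel to the axes of the columns. We call them {\it rods}, as in Hui's work on the $3$-torus \cite{Hui}, where parallel rods must likewise be separated by transverse ones.

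Number the types $1,\dots,n$, and fix an odd $m>100n^2$. For $\lambda<\mu$ define a permutation of $\Z/m$ by $\pi_{\lambda\mu}(i)=2i+20k$, where the numbers $k=k(\lambda,\mu)\in\{1,\dots,n^2\}$ are all different. Put $\pi_{\mu\lambda}=\pi_{\lambda\mu}^{-1}$. The values of these two permutations at $0$ and $1$ are
\[
20k,\quad 20k+2,\quad -10k,\quad \tfrac{m+1}2-10k.
\]

Divide $(0,1)$ into consecutive intervals, called {\it layers}, numbered $1,\dots,2m$. For every layer $i$ and all $\lambda\ne\mu$ choose a number $p_i(\lambda,\mu)$ in that layer, all these numbers being different. In every column of types $\lambda,\mu$, the rods are
\[
\{p_i(\lambda,\mu)\}\times\{p_j(\mu,\lambda)\}\times S^1,\qquad j\equiv\pi_{\lambda\mu}(i)\pmod m.
\]
Call the layers $1$ and $2m$ {\it extreme}. Our choices give the following.
\begin{enumerate}
\item[(R1)] For two rods in one column, the layers differ by at least $2$ in one of the two coordinates.
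\item[(R2)] No rod is in an extreme layer in both coordinates.
\item[(R3)] Let $\lambda\ne\lambda'$. If a rod of types $\lambda,\mu$ is extreme in $\lambda$, and a rod of types $\lambda',\mu$ is extreme in $\lambda'$, then their $\mu$-layers differ by at least $2$.
\end{enumerate}

\begin{lemma}\label{rods}
The link $L$, enlarged by the rods, is the link of a good system.
\end{lemma}

\begin{proof}
The numbers $p_i(\lambda,\mu)$ with fixed $\lambda$ cut $[0,1]$ into intervals. Replace each wall of type $\lambda$ by parallel copies, one in each interval. The $k$-th copies form a class. They keep their labels, and get the height $3k$ in a new color that depends only on $\lambda$. The dual cubes are subdivided at the chosen coordinates. The nerve of a new lifted cell is the join of some pairs of consecutive copies with the link of a possibly empty simplex in an old nerve. Consecutive copies are incompatible, and links in a flag complex are full. So the system is still good.

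The rods now lie in the $1$-skeleton. Two rods of different directions in a big cube have one transverse type in common, and different coordinates of that type. Thus the rods are disjoint. They also miss the old link, and (W2) holds.

We add the rods in groups. Fix $\lambda<\mu$ and a residue of $i$ modulo $m$. In every column of these types this gives four rods $\{p,q\}\times\{p',q'\}\times S^1$. Introduce a new color by \eqref{heights}, using the bands $[p,q]\times\{p',q'\}\times S^1$. The $\lambda$-copies between $p$ and $q$ play the role of the $\alpha$-walls, and the $\mu$-copies between $p'$ and $q'$ that of the $\beta$-walls. All other copies of types $\lambda$ and $\mu$ play the role of the tubes. Conditions (L1)--(L3) hold as before.

Additional heights cannot make incompatible faces compatible, so we need only check the cells that contain the new rods. Such a cell is a cube, and after lifting, its nerve is the suspension of a line. The poles are incompatible, as they were before. Along the line, the new heights are $\dots,0,1,2,3,3,4,5,6,6,\dots$. Faces at distance at least $3$ are therefore incompatible. Faces at distance $2$ lie on consecutive copies of a wall, and are incompatible too.
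\end{proof}

\subsection{Hyperbolicity}

Let $X_0$ and $X$ be the cube complexes of the systems of Lemmas \ref{good} and \ref{rods}. Give $X$ the metric pulled back from the big cubes. Its cells become rectangular boxes of finitely many shapes, the links do not change, and $X$ is still CAT(0). The natural map $X\to X_0$ is a local isometry away from the lifted rods, which we also call rods.

\begin{lemma}\label{flat}
There is no isometrically embedded Euclidean plane in $X$.
\end{lemma}

\begin{proof}
Suppose that $\Pi$ is such a plane. Its directions at a point form a closed geodesic of length $2\pi$ in the space of directions. At an interior point of an edge, or at a point of a rod, this space is the suspension of a line or of a circle of length at least $3\pi/2$. A geodesic missing the poles develops onto a great circle. So it closes up at length $2\pi$ only if the angle around the edge is $2\pi$. The angle around a rod is infinite. Hence $\Pi$ contains every rod that it meets.

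{\it Case 1. $\Pi$ contains no rod.} Then $\Pi$ maps to an isometrically embedded plane $\Pi_0\subset X_0$ that misses the rods. Some hyperplane $H$ of $X_0$ separates two points of $\Pi_0$, and so meets it in a line. Some hyperplane $H'$ separates two points of this line. Consider the lifted column $[0,1]^2\times\R$ around $H\cap H'$. The plane $\Pi_0$ passes through its axis, and is not parallel to it, for otherwise it would lie in $H$. So $\Pi_0$ crosses all rods of the column, which is a contradiction.

{\it Case 2. $\Pi$ contains a rod $R$,} of types $\lambda,\mu$. Take a big cube $K$ traversed by the image of $R$. Let $\nu$ be its third type, which we regard as vertical. The horizontal rods of $K$ project, in the base square, onto the lines with $\lambda$-coordinate $p_i(\lambda,\nu)$ or with $\mu$-coordinate $p_j(\mu,\nu)$. Call these lines {\it barriers}. In each coordinate, every layer contains a barrier.

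Follow a half-plane of $\Pi$ away from $R$. Until it meets another rod, its image in $K$ is the vertical strip over a straight ray $\sigma$. This ray cannot reach a barrier. If it did, $\Pi$ would contain a rod perpendicular to $R$, and two rods would intersect. By (R1), $\sigma$ meets no other vertical rod of $K$ either. So it reaches the boundary of the square, and $R$ is extreme in one coordinate, say $\lambda$. By (R2), the ray ends at an interior point of a side on which the $\lambda$-coordinate is $0$ or $1$.

At the top of $K$, the strip now meets an edge of type $\mu$ transversely, at an interior point. By the first paragraph, the angle around this edge is $2\pi$. The dual face is thus a quadrilateral missing the link. By Lemma \ref{quad}, the next big cube $K'$ has types $\lambda',\mu,\nu$ with $\lambda'\ne\lambda$.

The strip continues straight into $K'$, where the barriers in the $\mu$-coordinate are the same as in $K$. It cannot reach the first barrier in the $\lambda'$-coordinate, so it must meet a vertical rod before that. This rod is extreme in $\lambda'$. By (R3), a barrier in the $\mu$-coordinate separates it from $R$, and we again have a contradiction.
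\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L$ be the link of Lemma \ref{rods}. The step $(\{6\},\{5\})$ added parallel copies of each component of $L_0$, with both orientations. So $L_0\subset L$ after an isotopy. The numbers of classes and colors are bounded by absolute constants, and Theorem \ref{criterion} gives (2) and (3).

By Lemma \ref{cat} and the Poincar\'e conjecture, the exterior of $L$ is irreducible. Let $B\cong\Z^2$ be a subgroup of $G$. Since $X$ has finitely many shapes of cells, its cellular isometries are semisimple \cite{Br1}, and a free cellular action on it is proper. If $B$ acted freely, the Flat Torus Theorem \cite[II.7.1]{B-H} would give a Euclidean plane in $X$, contrary to Lemma \ref{flat}. So $B$ contains some $m_y^k$ with $k\ne0$. It preserves the fixed set of this element, and is therefore peripheral by Lemma \ref{cat}.

By Thurston's hyperbolization theorem (see \cite[Chapter 1]{AFW}), a compact orientable irreducible $3$-manifold bounded by more than two tori, in whose group every $\Z^2$ is peripheral, has a hyperbolic interior of finite volume. This gives (1).
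\end{proof}

The group of a link in $S^3$ is generated by meridians, and $L_0$ may have any number of components. We obtain the following.

\begin{corollary}
For $g\ge g_0$, the group $\Mod(F_g)$ has infinitely many pairwise non-isomorphic subgroups that are generated by finitely many Dehn twists and are fundamental groups of hyperbolic $3$-manifolds of finite volume.
\end{corollary}

\section{Quandles of alternating links}

We now show that among alternating links the trefoil is indeed exceptional. The argument is a maximum principle, like the one familiar from Fox colorings of alternating diagrams by integers. The equation at a crossing is replaced by the inequality (F1).

\begin{lemma}\label{max}
In every non-constant coloring of a connected alternating diagram by $\Dehn(F_g)$, there is a crossing at which the over-arc and an under-arc are colored by different curves that meet at most once.
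\end{lemma}

\begin{proof}
Suppose that there is no such crossing. Fix a curve $z$, and let $h$ assign to each arc the intersection number of its color with $z$. Consider a crossing with over-arc $b$ and under-arcs $a,a'$. Either the three colors agree, or the colors of $a$ and $b$ meet at least twice and (F1) applies. In both cases $2h(b)\le h(a)+h(a')$. Hence
\[
2h(b)^2\le h(a)^2+h(a')^2,
\]
with equality only if the three values agree.

Each arc passes over exactly one crossing and has two ends. So the two sides have equal sums over all crossings, and equality holds everywhere. The diagram is connected, so $h$ is constant. Taking for $z$ each of the colors in turn, we see that all the colors are disjoint. By our assumption the colors then agree at every crossing, and the coloring is constant.
\end{proof}

\begin{theorem}\label{alt}
Let $L$ be a non-split oriented alternating link in $S^3$. Then $Q(L)$ embeds in $\Dehn(F_g)$ for some $g$ if and only if $L$ is the unknot, the Hopf link or a trefoil.
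\end{theorem}

\begin{proof}
For the unknot we take one curve, for the Hopf link two disjoint curves, and for the trefoil all of $\Dehn(F_1)$ \cite{N-P}.

Conversely, let $f$ be an embedding, and let $L$ be non-trivial. The assignment $m_x\mapsto T_{f(x)}$ defines a homomorphism on $G$, so different elements of $Q(L)$ have different meridians. This forces $L$ to be prime, as Ryder observed for knots \cite{Ry}. Indeed, for a connected sum we have $G=G_1*_{\langle m_x\rangle}G_2$, and the stabilizer of $x$ is $\langle m_x,l_1l_2\rangle$, where the longitudes $l_k\in G_k$ are not powers of $m_x$. Then $l_1x\ne x$, although these two elements have the same meridian.

By Lemma \ref{max}, there are elements $x\ne y$ at a crossing with $i(f(x),f(y))\le1$. They satisfy
\[
x*y=x\qquad\text{or}\qquad (x*y)*x=y.
\]
By Menasco's theorem \cite{Men}, a prime non-split alternating link is either hyperbolic or a $(2,n)$ torus link.

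If $L$ is hyperbolic, then $m_x$ and $m_y$ are parabolic with different fixed points, which excludes the first relation. The second gives $m_xm_ym_x=m_ym_xm_y$. Then $(m_xm_y)^3$ commutes with both parabolics, so it is trivial. Since $G$ is torsion-free, $m_y=m_x^{-1}$, which is impossible.

If $L$ is a $(2,n)$ torus link, use its standard diagram. There is a homomorphism to the dihedral quandle $\Z/n$, with $j*k=2k-j$, that sends $x,y$ to $0,1$. The first relation gives $n\mid2$, and the second gives $n\mid3$.
\end{proof}

\begin{remark}
The links of Theorem \ref{main} have many components, and the proof gives a very large $g_0$. We have not determined the least possible genus. Nor have we decided whether a non-trivial knot in $S^3$ other than the trefoil has a quandle that embeds in a Dehn quandle. By Theorem \ref{alt} and its proof, such a knot would be prime and not alternating.
\end{remark}

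\end{document}
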